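\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\begin{abstract}
We count the indecomposable summands in tensor powers of Soergel bimodules. For every irreducible Coxeter group which is neither finite nor affine, and every element of full support, we prove that this count grows exponentially more slowly than the rank. This answers a question of Coulembier, O'Sullivan and Tubbenhauer in the negative. We also show that the scalar-poly-exp ansatz fails for Hecke categories in characteristic zero, even up to bounded factors: there is an indecomposable Soergel bimodule whose $n$-th tensor power has asymptotically $\frac{\pi}{32}16^n/\log n$ summands. The same construction yields a transcendental growth rate.
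\end{abstract}

\title{Logarithmic and transcendental growth in Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study how the tensor powers of a Soergel bimodule decompose, for Coxeter groups beyond the finite and affine ones. The number of summands turns out to behave quite differently from its counterpart for representations of groups. Its exponential rate is smaller than the dimension and can be transcendental, and its subexponential part need not be a power of $n$.

We find these examples by constructing a family of Kazhdan--Lusztig basis elements whose powers can be decomposed exactly. Before stating the results, we recall what was expected.

\subsection{Counting summands of tensor powers}

Let $X$ be an object of a Krull--Schmidt monoidal category, and let $\nu_n(X)$ be the number of indecomposable summands of $X^{\otimes n}$, counted with multiplicity. If $V$ is a faithful representation of a complex semisimple group with $N$ positive roots, then Biane \cite{Bia} proved that
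\begin{equation}\label{eq:biane}
\nu_n(V)\sim C\, n^{-N/2}(\dim V)^n
\end{equation}
for some $C>0$. Formulas of the shape $\nu_n\sim Cn^\tau\gamma^n$ have since been found in many categories, and this pattern is called the \emph{scalar-poly-exp ansatz}; see \cite[\S1.1]{COT} for a survey. Typically $\gamma$ is a dimension of $X$, while $\tau$ depends on the ambient category and not on the choice of a sufficiently faithful object.

In positive characteristic the scalar can oscillate \cite{CEOT}. One then asks only for the \emph{weak form} of the ansatz: there should exist $\tau\in\R$ and $\gamma,C_1,C_2>0$ such that
\begin{equation}\label{eq:ansatz}
C_1n^\tau\gamma^n\le\nu_n(X)\le C_2n^\tau\gamma^n\qquad\text{for all }n\ge1.
\end{equation}

\subsection{Passing to Hecke categories}

Let $(W,S)$ be a Coxeter system. The indecomposable Soergel bimodules $B_w$ over $\R$ are indexed, up to grading shift, by $w\in W$. Write $\nu_n(w)=\nu_n(B_w)$. The role of the dimension is played by the rank $\beta(w)$ of $B_w$ as a one-sided module. The limit
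\[
\gamma(w)=\lim_{n\to\infty}\nu_n(w)^{1/n}
\]
exists, and is at most $\beta(w)$. The \emph{support} of $w$ is the set of simple reflections appearing in a reduced expression.

Coulembier, O'Sullivan and Tubbenhauer \cite[\S1.1--1.2]{COT} raise two general questions. Is $\gamma(w)$ always equal to $\beta(w)$? Does the ansatz hold for Hecke categories? For finite $W$ both answers are positive, by Perron--Frobenius theory \cite{LTV}. For affine Weyl groups, they prove that $\gamma(w)=\beta(w)$ when $w$ lies in the lowest two-sided cell. They establish the ansatz in type $\widetilde A_1$, and in its strong or weak form for several families in type $\widetilde A_2$. They leave the remaining Coxeter groups open.

\subsection{The main theorems}

An isolated counterexample to the first question is easy to write down. If $s,t,t'$ generate a universal Coxeter group and $w=stt'$, then Dyer's multiplication rule \cite{Dye} shows that all tensor powers of $B_w$ are indecomposable. Our first theorem says that equality fails for \emph{every} element, as soon as its support leaves the finite and affine world.

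\begin{theorem}\label{thm:introGap} (See Theorem \ref{thm:gap}.)
Let $w$ be an element of any Coxeter group. If the subgroup generated by the support of $w$ has an irreducible component which is neither finite nor affine, then $\gamma(w)<\beta(w)$.
\end{theorem}

One might try to save the ansatz by replacing $\beta(w)$ with $\gamma(w)$. This is not possible.

\begin{theorem}\label{thm:introLog} (See \S\ref{subsec:log}.)
There is an irreducible Coxeter group of rank $7$, and an element $w$ of length $30$, such that
\[
\nu_n(w)\sim\frac{\pi}{32}\cdot\frac{16^n}{\log n}.
\]
In particular, \eqref{eq:ansatz} fails for $X=B_w$, whatever the choice of $\tau$ and $\gamma$.
\end{theorem}

Here is the example. Let $s_0,s_1,s_2$ generate an affine Weyl group of type $\widetilde C_2$, with $s_0s_2=s_2s_0$. Let $k_1,k_2$ generate $(\Z/2)^2$, and let $t,t'$ generate an infinite dihedral group. We take the free product
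\begin{equation}\label{eq:exampleW}
W=\big(\langle s_0,s_1,s_2\rangle\times\langle k_1,k_2\rangle\big)*\langle t,t'\rangle
\end{equation}
and the element
\begin{equation}\label{eq:examplew}
w=k_1k_2\,(tt')^3\,y\,k_1k_2\,(tt')^3\,y^{-1},\qquad y=s_2s_1s_2s_1s_0s_1s_0.
\end{equation}

Even when the ansatz does hold, its ingredients can lose their usual meaning.

\begin{theorem}\label{thm:introOther} (See \S\ref{subsec:trans} and \S\ref{subsec:poly}.)
\begin{enumerate}
\item There is an irreducible right-angled Coxeter group of rank $8$, and an element $w$, with $\nu_n(w)\sim C\gamma^n$ for a transcendental number $\gamma$.
\item For each $N\ge3$ there is an irreducible right-angled Coxeter group containing elements $w,w'$, both of full support, with
\[
\nu_n(w)\sim Cn^{-N/2}4^{Nn},\qquad \nu_n(w')=1\ \text{ for all }n.
\]
\end{enumerate}
\end{theorem}

Thus the exponent $\tau$ is not an invariant of the Hecke category.

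\subsection{Isolating the extreme degree}

Theorems \ref{thm:introLog} and \ref{thm:introOther} come from one construction. Let $G$ be a semisimple group. By the Satake isomorphism, there are Kazhdan--Lusztig basis elements $a_\lambda$ which multiply like the irreducible representations $V_\lambda$, up to a Laurent polynomial $\Pi=v^{-M}+\cdots+v^M$. Lusztig's asymptotic ring \cite{Lus87} keeps only the extreme term of $\Pi$.

We isolate this term by multiplying inside a larger Hecke algebra. Adjoin a free factor, containing an element $u$ whose Kazhdan--Lusztig basis element $b_u$ has identity coefficient $v^M$. In the product $a_\lambda b_ua_\mu$, the extreme term of $\Pi$ is moved into degree zero and all its other terms into positive degree. As a result
\begin{equation}\label{eq:introSplit}
a_\lambda b_ua_\mu=(\text{one new basis element})+\sum_\eta[V_\lambda\otimes V_\mu:V_\eta]\,a_\eta.
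\end{equation}
In a long product, each copy of $b_u$ either survives or disappears and lets its neighbors fuse. The main point to prove is that these choices are independent, with no interaction between distant factors.

\begin{theorem}\label{thm:introGlue} (See Theorem \ref{thm:glue}.)
Let $V$ be an irreducible self-dual representation of a nontrivial simply connected semisimple complex group, and define integers $r_j$ by
\[
\sum_{j\ge0}r_jz^j=\Big(1-\sum_{j\ge1}\nu_j(V)z^j\Big)^{-1}.
\]
Then there is an irreducible Coxeter group and an element $w$ with $\nu_n(w)=r_{2n-1}$ for all $n\ge1$.
\end{theorem}

\subsection{Where the logarithm comes from}

The growth of $r_j$ depends on how the sum
\begin{equation}\label{eq:critical}
\sum_{j\ge1}\nu_j(V)(\dim V)^{-j}
\end{equation}
compares with $1$. If it is larger, the growth is purely exponential. If it is smaller, $r_j$ inherits the polynomial factor in \eqref{eq:biane}. For the standard representation of $\Sp_4$ the sum is exactly $1$, and its terms decay like $j^{-2}$. They form a probability distribution whose mean diverges logarithmically, which accounts for Theorem \ref{thm:introLog}.

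\subsection{Other Coxeter groups}

We prove nothing new about affine Weyl groups themselves, for which a precise asymptotic formula is proposed in \cite[\S1.2]{COT}. The logarithm, the transcendental rate and the polynomial factors above all originate in parabolic subgroups containing $\Z^2$. We do not know whether \eqref{eq:ansatz} can fail for a word-hyperbolic Coxeter group.

\subsection{Relation to other work}

The closest earlier work is \cite{COT}, discussed above. Theorem \ref{thm:introGap} is an analogue of Kesten's amenability criterion \cite{Kes}, which we use in its proof. Kesten's theorem bounds each multiplicity separately; the additional task is to control their sum.

The three regimes for \eqref{eq:critical} are classical in renewal theory and in the study of pinning \cite{Fel,Fis}, and logarithms at the critical point go back at least to \cite{Eri}. Cartwright \cite{Car} showed that the exponent in the local limit theorem on a free product can depend on the random walk, a phenomenon parallel to Theorem \ref{thm:introOther}(2). Our bookkeeping in \S\ref{subsec:lemma}, which sorts words by their first syllable, is borrowed from the construction of reduced free products \cite{Voi}.

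\subsection{Structure of the paper}

In \S\ref{sec:background} we fix notation and state the results on Hecke algebras that we need. In \S\ref{sec:gap} we prove Theorem \ref{thm:introGap}. In \S\ref{sec:glue}, which is independent of \S\ref{sec:gap}, we prove Theorem \ref{thm:introGlue}. We work out the examples in \S\ref{sec:examples}.

\section{Background on Hecke algebras}\label{sec:background}

\subsection{The Kazhdan--Lusztig basis}

Let $(W,S)$ be a Coxeter system, with length function $\ell$ and Bruhat order $\le$. Its Hecke algebra $\HB(W)$ has a $\Z[v,v^{-1}]$-basis $\{H_x\}_{x\in W}$. One has $H_xH_y=H_{xy}$ when lengths add, and $H_s^2=1+(v^{-1}-v)H_s$ for $s\in S$. Write $\tr(h)$ for the coefficient of $H_1$ in $h$. Then
\begin{equation}\label{eq:trace}
\tr(H_xH_y)=\delta_{xy,1}.
\end{equation}

The bar involution is the ring automorphism with $\overline v=v^{-1}$ and $\overline{H_s}=H_s^{-1}$. The \emph{Kazhdan--Lusztig (KL) basis} element $b_x$ is the unique bar-invariant element of $H_x+\sum_yv\Z[v]H_y$, see \cite{KL}. Write $b_x=\sum_yh_{y,x}H_y$. We use the following standard facts.
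\begin{itemize}
\item The polynomial $h_{y,x}$ is nonzero if and only if $y\le x$. Its coefficients are nonnegative integers \cite{EW}.
\item If $s\in S$, $sx<x$ and $sy>y$, then $h_{y,x}=vh_{sy,x}$.
\item The KL basis of a standard parabolic subgroup is part of the KL basis of $W$. The KL basis of a direct product consists of the products of KL basis elements of the factors.
\item In a dihedral group, $h_{y,x}=v^{\ell(x)-\ell(y)}$ for all $y\le x$.
\end{itemize}

\subsection{Soergel bimodules and their summands}

By \cite{Soe,EW}, the split Grothendieck ring of the category of Soergel bimodules over $\R$ is $\HB(W)$, with $[B_x]=b_x$. For $h\in\HB(W)$, let $\nu(h)$ be the sum of its coefficients in the KL basis, and $\rk(h)$ the sum of its coefficients in the basis $\{H_x\}$, both evaluated at $v=1$. The map $\rk$ is a ring homomorphism, and
\begin{equation}\label{eq:rankBound}
\rk(b_x)\ge\#\{y\in W\mid y\le x\}.
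\end{equation}

For a nonzero Soergel bimodule $B$ we have $\nu_n(B)=\nu([B]^n)$, and its rank is $\beta(B)=\rk([B])$. Clearly $\nu_n(B)\le\beta(B)^n$. A tensor product of nonzero bimodules is nonzero, so $\nu_{m+n}(B)\ge\nu_m(B)\nu_n(B)$. Hence $\gamma(B)=\lim\nu_n(B)^{1/n}$ exists, by Fekete's lemma.

\subsection{Affine Weyl groups}\label{subsec:affine}

Let $G$ be a nontrivial simply connected semisimple complex group. Denote its Weyl group by $W_f$, its weight and root lattices by $\Lambda\supset\Lambda_r$, and its number of positive roots by $N$. The group $W_a=\Lambda_r\rtimes W_f$ is a Coxeter group, the product of one irreducible affine Weyl group for each simple factor of $G$. We have
\[
\Lambda\rtimes W_f=W_a\rtimes\Gamma,
\]
where $\Gamma\cong\Lambda/\Lambda_r$ consists of the elements of length zero and permutes the simple reflections. Whenever $\Gamma$ acts on a Coxeter system $(W,S)$, we extend the Hecke algebra to $\HB(W)\rtimes\Gamma$ by adjoining bar-invariant elements $H_\omega$ for $\omega\in\Gamma$, and we set $b_{x\omega}=b_xH_\omega$.

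For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of $G$ with highest weight $\lambda$, and let $m_\lambda$ be the longest element of the double coset $W_f\lambda W_f$. Set $\Pi_f=v^{-N}\sum_{x\in W_f}v^{2\ell(x)}$.

\begin{theorem}[Lusztig]\label{thm:lusztig}
The following statements hold.
\begin{enumerate}
\item For $x,y\in W_a$ one has $H_xH_y\in\sum_zv^{-N}\Z[v]H_z$.
\item For dominant weights $\lambda,\mu$ one has
\[
b_{m_\lambda}b_{m_\mu}=\Pi_f\sum_\eta[V_\lambda\otimes V_\mu:V_\eta]\,b_{m_\eta},\qquad \rk(b_{m_\lambda})=|W_f|\dim V_\lambda.
\]
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 7.2]{Lus85}, and part (2) is proved in \cite[\S6 and \S8]{Lus83}. Note that (1) applies to the infinite dihedral group, with $N=1$.

Write $m_\lambda=z\omega$ with $z\in W_a$ and $\omega\in\Gamma$. Every simple reflection of $W_f$ is a left descent of $z$. Therefore
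\begin{equation}\label{eq:deep}
z\ne1\qquad\text{and}\qquad h_{1,z}\in v^N\Z[v].
\end{equation}
The same holds for all $\Gamma$-conjugates of $z$.

\section{The exponential rate}\label{sec:gap}

In this section $S$ is finite. Call $I\subset S$ \emph{tame} if every irreducible component of the parabolic subgroup $W_I$ is finite or affine, and \emph{wild} otherwise. If $I$ is tame then $W_I$ is virtually abelian. If $I$ is wild then $W_I$ contains a nonabelian free group \cite{dlH}, so it is nonamenable and has exponential growth. We may thus fix $D\ge1$ and $\rho>1$ such that, for all $l\ge0$, the number of elements of $W_I$ of length at most $l$ is at most $(l+2)^D$ for tame $I$, and at least $\rho^l$ for wild $I$.

\subsection{Bimodules of small rank}

We first show that very few indecomposable bimodules have small rank.

\begin{lemma}\label{lem:pieces}
There is a constant $C_0>0$ with the following property. Every $x\in W$ has a factorization $x=x_1\cdots x_j$ in which lengths add, each $x_i$ has tame support, and $j\le C_0(1+\log\rk(b_x))$.
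\end{lemma}

\begin{proof}
Choose a reduced expression for $x$. Let $x_1$ be its longest prefix with tame support, let $x_2$ be the longest such prefix of what remains, and so on. This terminates, because singletons are tame. By maximality, each of the $\lfloor j/2\rfloor$ blocks $x_1x_2,\ x_3x_4,\ldots$ has wild support.

If $j\ge2$, then some wild set $I$ is the support of $l\ge2^{-|S|}\lfloor j/2\rfloor$ of these blocks. By taking at most one letter from each, we find any word in $I$ of length at most $l$ as a subword of our expression. Now \eqref{eq:rankBound} gives $\rk(b_x)\ge\rho^l$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:few}
Fix an integer $L\ge1$ and $\varepsilon>0$. There exists $\delta>0$ such that, for all large $n$,
\[
\#\{x\in W\mid\ell(x)\le Ln,\ \rk(b_x)\le e^{\delta n}\}\le e^{\varepsilon n}.
\]
\end{lemma}

\begin{proof}
Set $j=\lceil2C_0\delta n\rceil$. For large $n$, Lemma \ref{lem:pieces} writes each such $x$ as a product of $j$ elements of tame support, some possibly trivial, whose lengths $l_i$ sum to at most $Ln$. There are at most $2^{|S|j}$ choices of supports, and $\binom{Ln+j}{j}\le3^j(1+Ln/j)^j$ choices of lengths. Given these, there are at most $\prod_i(l_i+2)^D\le(2+Ln/j)^{Dj}$ choices of elements. So the exponential growth rate of our count is at most
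\[
2C_0\delta\cdot\log\Big(3\cdot2^{|S|}\big(2+\tfrac{L}{2C_0\delta}\big)^{D+1}\Big),
\]
which tends to zero with $\delta$.
\end{proof}

\subsection{The gap}

\begin{theorem}\label{thm:gap}
Let $B$ be a Soergel bimodule for any Coxeter system. Let $I$ be the union of the supports of those $x$ for which a shift of $B_x$ is a summand of $B$. If $I$ is wild, then $\gamma(B)<\beta(B)$.
\end{theorem}

\begin{proof}
The set $I$ is finite, and we may assume $S=I$. Let $\beta=\beta(B)$, and let $X\in\Z[W]$ be the specialization of $[B]$ at $v=1$. Its coefficients are nonnegative with sum $\beta$, and are positive on $S\cup\{1\}$. Let $X$ act on $\ell^2(W)$ by left multiplication. Then $\beta^{-2}X^*X$ is a symmetric probability measure whose support generates the nonamenable group $W$. By Kesten's theorem \cite{Kes} it has norm less than $1$. Hence $\|X\|<\beta$.

Write $X^n=\sum_xc_x(n)b_x$, still at $v=1$. There is an integer $L$ such that $c_x(n)=0$ unless $\ell(x)\le Ln$. By positivity, $c_x(n)$ is at most the coefficient of the group element $x$ in $X^n$. Thus
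\[
c_x(n)\le\|X\|^n,\qquad\sum_xc_x(n)\rk(b_x)=\beta^n.
\]
Choose $\varepsilon>0$ with $e^\varepsilon\|X\|<\beta$, and take $\delta$ from Lemma \ref{lem:few}. Apply the inequality to those $x$ with $\rk(b_x)\le e^{\delta n}$, and the equality to the others. For large $n$ we obtain
\[
\nu_n(B)\le e^{\varepsilon n}\|X\|^n+e^{-\delta n}\beta^n.\qedhere
\]
\end{proof}

\begin{corollary}
A Coxeter group of finite rank is amenable if and only if it contains an element $w$ of full support with $\gamma(w)=\beta(w)$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:gap}. For the other we may assume that $W$ is irreducible, since $\nu_n$ and $\beta$ are multiplicative over direct products. If $W$ is finite, take its longest element. If $W$ is affine, take $w=m_\lambda$ for a nonzero dominant $\lambda\in\Lambda_r$, and apply Theorem \ref{thm:lusztig}(2) and \eqref{eq:biane}.
\end{proof}

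\section{Kazhdan--Lusztig elements in a free product}\label{sec:glue}

\subsection{The construction}

Keep the notation of \S\ref{subsec:affine}. Choose $k\in\{1,2\}$ so that $M=N+k$ is even. Let $K=(\Z/2)^k$, viewed as a Coxeter group of rank $k$ with longest element $\kappa$. Let $U=\langle t,t'\rangle$ be an infinite dihedral group. Set
\[
A=W_a\times K,\qquad W=A*U,\qquad u=(tt')^{M/2}.
\]
Then $W$ is an irreducible Coxeter group. The action of $\Gamma$ extends to $W$, fixing $K$ and $U$ pointwise, and we regard each $m_\mu$ as an element of $W\rtimes\Gamma$.

Fix a dominant weight $\lambda$ with $2\lambda\in\Lambda_r$. This condition holds whenever $V_\lambda$ is self-dual, since $-\lambda$ is then a weight of $V_\lambda$. Define
\begin{equation}\label{eq:w}
w=\kappa\cdot u\cdot m_\lambda\kappa\cdot u\cdot m_\lambda.
\end{equation}
The image of $w$ in $\Gamma$ is the class of $2\lambda$, so $w\in W$.

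\begin{theorem}\label{thm:glue}
Let $f_j=\nu_j(V_\lambda)$, and let
\[
r_j=\sum_{j_1+\cdots+j_m=j}f_{j_1}\cdots f_{j_m},
\]
summed over all compositions of $j$ into positive parts. Then $\nu_n(w)=r_{2n-1}$ for all $n\ge1$.
\end{theorem}

The numbers $r_j$ agree with those of Theorem \ref{thm:introGlue}, where $r_0=1$.

\begin{remark}
We use two copies of $m_\lambda$ in \eqref{eq:w} to allow weights outside the root lattice, as needed for $\Sp_4$. The factor $K$ keeps these two copies from fusing with each other as in \eqref{eq:introSplit}. The second copy only acquires its $\kappa$ upon multiplication by another $b_w$.
\end{remark}

\subsection{Decomposing the powers}

Set $a_\mu=b_{m_\mu\kappa}=b_{m_\mu}b_\kappa$ and $\Pi=\Pi_f\cdot(v+v^{-1})^k$. Theorem \ref{thm:lusztig}(2) gives
\begin{equation}\label{eq:fusion}
a_{\mu_1}\cdots a_{\mu_j}=\Pi^{j-1}\sum_\eta[V_{\mu_1}\otimes\cdots\otimes V_{\mu_j}:V_\eta]\,a_\eta.
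\end{equation}
From now on we extend scalars to $\Z((v))$ and write $\OC=\Z[[v]]$. Then $\Pi^{-1}\in v^M+v^{M+1}\OC$, while $\tr(b_u)=v^M$. So the element
\begin{equation}\label{eq:c}
c=b_u-\Pi^{-1}\qquad\text{satisfies}\qquad\tr(c)\in v^{M+1}\OC.
\end{equation}

\begin{proposition}\label{prop:KL}
For any $m\ge1$ and any dominant weights $\mu_1,\ldots,\mu_m$, the product
\begin{equation}\label{eq:D}
b_\kappa b_u\cdot a_{\mu_1}\,c\,a_{\mu_2}\,c\cdots c\,a_{\mu_m}\cdot b_ub_{m_\lambda}
\end{equation}
is the KL basis element indexed by
\[
\kappa\,u\,(m_{\mu_1}\kappa)\,u\,(m_{\mu_2}\kappa)\,u\cdots u\,(m_{\mu_m}\kappa)\,u\,m_\lambda.
\]
\end{proposition}

We postpone the proof to \S\ref{subsec:proof}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
The case $m=1$ of the proposition says that $b_w=b_\kappa b_ua_\lambda b_ub_{m_\lambda}$. Since $b_{m_\lambda}b_\kappa=a_\lambda$, it follows that
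\[
b_w^n=b_\kappa b_u\cdot\big(a_\lambda b_ua_\lambda b_u\cdots b_ua_\lambda\big)\cdot b_ub_{m_\lambda},
\]
with $2n-1$ copies of $a_\lambda$ inside the parentheses. Replace each $b_u$ inside the parentheses by $c+\Pi^{-1}$, and expand. The terms are indexed by compositions $(j_1,\ldots,j_m)$ of $2n-1$, which record the runs of $a_\lambda$ between consecutive copies of $c$. By \eqref{eq:fusion}, a run of length $j$ contributes
\[
\Pi^{1-j}a_\lambda^j=\sum_\mu[V_\lambda^{\otimes j}:V_\mu]\,a_\mu.
\]
Hence the term indexed by $(j_1,\ldots,j_m)$ is a sum of $f_{j_1}\cdots f_{j_m}$ elements of the form \eqref{eq:D}. Each of these is a KL basis element.
\end{proof}

\subsection{Bounding degrees}\label{subsec:lemma}

Each $x\in W$ is uniquely an alternating product of nontrivial elements of $A$ and of $U$, called its \emph{syllables}, and their lengths add up to $\ell(x)$. Let $L_A$ (resp.\ $L_U$) be the $\OC$-span of those $H_x$ for which the first syllable of $x$ lies in $A$ (resp.\ $U$). The $\OC$-span of all the $H_x$ is then
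\[
L=\OC\oplus L_A\oplus L_U.
\]
For any $h$ write $h^\circ=h-\tr(h)$.

Suppose that $h\in L$ is supported on $A$. If $x$ begins with a syllable in $U$, no cancellation occurs in $h^\circ H_x$, so $h^\circ L_U\subset L_A$. If $x=x_1x'$ has first syllable $x_1\in A$, then
\[
hH_x=(hH_{x_1})^\circ H_{x'}+\tr(hH_{x_1})H_{x'}.
\]
The first term is in $v^{-M}L_A$, by Theorem \ref{thm:lusztig}(1) and the quadratic relations in $K$. The second is in $\OC+L_U$, by \eqref{eq:trace}. The same argument applies with $A$ and $U$ exchanged. We conclude that, for $h\in L$,
\begin{subequations}
\begin{align}
h(\OC+L_A)&\subset v^{-M}L_A+\OC+L_U&&\text{if $h$ is supported on $A$,}\label{eq:boundA}\\
h(\OC+L_U)&\subset v^{-1}L_U+\OC+L_A&&\text{if $h$ is supported on $U$.}\label{eq:boundU}
\end{align}
\end{subequations}

Thus negative powers of $v$ only arise when a factor meets a word beginning with a syllable of its own kind. The following sets record that such words have sufficiently divisible coefficients.

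\begin{definition}
For $x\in W$ with first syllable $u$, and for $z\in A\smallsetminus\{1\}$, set
\begin{align*}
\Omega(x)&=H_x+vL_U+v^{M+1}(\OC+L_A),\\
\Omega(z,x)&=H_{zx}+vL_A+v^M\OC H_x+v^{M+1}(\OC+L_U).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:degree}
Let $x\in W$ have first syllable $u$, and let $z\in A\smallsetminus\{1\}$.
\begin{enumerate}
\item We have $cb_z\in\Omega(uz)$.
\item We have $b_z\,\Omega(x)\subset H_{zx}+vL$. If $\tr(b_z)\in v^M\OC$, then $b_z\,\Omega(x)\subset\Omega(z,x)$.
\item We have $c\,\Omega(z,x)\subset\Omega(uzx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Observe that $b_z^\circ\in H_z+vL_A$, $\tr(b_z)\in v\OC$, and $c^\circ\in H_u+vL_U$. By \eqref{eq:c}, for any $y$ with first syllable in $A$ we have
\begin{equation}\label{eq:create}
c\,(H_y+vL_A)\subset H_{uy}+vL_U+v^{M+1}L_A.
\end{equation}
Taking $y=z$ handles $cb_z^\circ$. Since $\tr(b_z)c\in vL_U+v^{M+1}\OC$, this proves (1).

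For (2), we have
\[
b_z(H_x+vL_U)\subset H_{zx}+vL_A+\tr(b_z)(H_x+vL_U),
\]
while \eqref{eq:boundA} gives
\[
b_z\cdot v^{M+1}(\OC+L_A)\subset vL_A+v^{M+1}(\OC+L_U).
\]
Both assertions follow by adding these.

For (3), the part $H_{zx}+vL_A$ of $\Omega(z,x)$ is handled by \eqref{eq:create}. By \eqref{eq:boundU},
\[
c\cdot v^{M+1}(\OC+L_U)\subset v^ML_U+v^{M+1}(\OC+L_A).
\]
It remains to treat $v^McH_x$. By \eqref{eq:trace}, $\tr(cH_u)$ is the coefficient of $H_{u^{-1}}$ in $c$. This vanishes, because $u$ has positive even length, so that $u^{-1}$ is a different element of the same length. Hence $cH_x\in v^{-1}L_U$. As $M\ge2$, we get $v^McH_x\in vL_U$.
\end{proof}

\begin{remark}\label{rmk:longer}
The proof only uses that $u\in U$ has positive even length, and that $c$ differs from $b_u$ by a scalar and has trace in $v^{M+1}\OC$. So the lemma also holds with $(u,c)$ replaced by $(u',b_{u'})$, where $u'=(tt')^{M/2+1}$.
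\end{remark}

\subsection{Proof of Proposition \ref{prop:KL}}\label{subsec:proof}

Replace each $c$ in \eqref{eq:D} by $b_u-\Pi^{-1}$, and expand. By \eqref{eq:fusion} all the denominators cancel, leaving an integer combination of products of KL basis elements. So \eqref{eq:D} has coefficients in $\Z[v,v^{-1}]$ and is bar-invariant. We need only check the degree condition.

Move all elements $H_\omega$ with $\omega\in\Gamma$ to the far right, and discard them. They commute with $b_\kappa$, $b_u$ and $c$, and they conjugate the KL basis of $W_a$. What remains has the form
\[
E=b_\kappa b_u\cdot b_{z_1\kappa}\,c\cdots c\,b_{z_m\kappa}\cdot b_ub_y,
\]
where $y,z_1,\ldots,z_m\in W_a$ satisfy \eqref{eq:deep}. In particular $\tr(b_{z_i\kappa})=v^kh_{1,z_i}\in v^M\OC$. Define $x_m=uy$, and $x_{i-1}=u\,z_i\kappa\,x_i$ for $1\le i\le m$. Our goal is to show that $E\in H_{\kappa x_0}+vL$. We work from right to left.

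For the right end, write
\[
b_{z_m\kappa}b_ub_y=b_{z_m\kappa}\,c\,b_y+\Pi^{-1}b_\kappa b_{z_m}b_y.
\]
The first term lies in $\Omega(z_m\kappa,x_m)$, by parts (1) and (2) of Lemma \ref{lem:degree}. In the second term, $b_{z_m}b_y$ is supported on $W_a$, and lies in $v^{-N}L_A+\OC$ by Theorem \ref{thm:lusztig}(1) and \eqref{eq:trace}. Since $b_\kappa$ is supported on the other direct factor of $A$ and has trace $v^k$, we get $b_\kappa b_{z_m}b_y\in v^{-N}L_A+v^k\OC$. So the second term lies in
\[
v^kL_A+v^{M+k}\OC\subset vL_A+v^{M+1}\OC.
\]
Therefore $b_{z_m\kappa}b_ub_y\in\Omega(z_m\kappa,x_m)$.

For the middle, apply parts (3) and (2) of Lemma \ref{lem:degree} alternately. This yields
\[
E':=b_{z_1\kappa}\,c\cdots c\,b_{z_m\kappa}\cdot b_ub_y\in\Omega(z_1\kappa,x_1)\subset L.
\]

For the left end, write $E=b_\kappa cE'+\Pi^{-1}b_\kappa E'$. The first term lies in $b_\kappa\Omega(x_0)\subset H_{\kappa x_0}+vL$, by the lemma once more. The element $b_\kappa$ is a product of $k$ factors $b_s=H_s+v$, each of which sends $L$ into $v^{-1}L$. So the second term lies in $v^{M-k}L=v^NL\subset vL$. This completes the proof.\qed

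\section{Examples}\label{sec:examples}

It remains to estimate the numbers $r_j$ of Theorem \ref{thm:glue}. Given $\zeta>0$, set $p_j=f_j\zeta^j$ for $j\ge1$, and $e_j=r_j\zeta^j$ for $j\ge0$. Then
\begin{equation}\label{eq:renewal}
\sum_{j\ge0}e_jz^j=\Big(1-\sum_{j\ge1}p_jz^j\Big)^{-1}.
\end{equation}
Throughout we write $g_j=\binom{j}{\lfloor j/2\rfloor}$. Recall that
\begin{equation}\label{eq:g}
g_{2m}=2g_{2m-1},\qquad g_{2m}\le\frac{4^m}{\sqrt{\pi m}}\quad(m\ge1),\qquad g_j\sim2^j\sqrt{\frac2{\pi j}}.
\end{equation}

\subsection{The symplectic group}\label{subsec:log}

Let $G=\Sp_4$, and let $V_\lambda$ be its standard representation. Then $N=4$, $k=2$ and $M=6$, and $W$ is the group \eqref{eq:exampleW}, with $W_f=\langle s_1,s_2\rangle$. The nontrivial element $\omega\in\Gamma$ exchanges $s_0$ and $s_2$. As $\lambda$ is minuscule, $m_\lambda$ is the longest element of $W_f\omega W_f$, which is $y\omega$ for $y$ as in \eqref{eq:examplew}. Since $\omega y\omega=y^{-1}$, the element \eqref{eq:w} is the one in \eqref{eq:examplew}.

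The weights of $V_\lambda$ are $(\pm1,0)$ and $(0,\pm1)$. So $f_j$ counts the walks with $j$ such steps which start at the origin and stay in the dominant cone $\{(x_1,x_2)\mid x_1\ge x_2\ge0\}$. These were enumerated by Gouyou-Beauchamps \cite{GB} (see also \cite{BM}):
\[
f_{2m}=g_{2m+1}\operatorname{Cat}_m,\qquad f_{2m+1}=g_{2m+1}\operatorname{Cat}_{m+1},
\]
where $\operatorname{Cat}_m=2g_{2m}-g_{2m+1}$ is the Catalan number. Using \eqref{eq:g}, the two formulas combine into
\begin{equation}\label{eq:telescope}
f_j=2g_jg_{j+1}-\tfrac12g_{j+1}g_{j+2}.
\end{equation}

\begin{example}
The sequence $f_1,f_2,\ldots$ begins $1,3,6,20,50,175,490$. The compositions $(1,1,1)$, $(2,1)$, $(1,2)$ and $(3)$ show that $B_w\otimes B_w$ has $1+3+3+6=13$ summands. The third and fourth powers have $184$ and $2703$ summands. For comparison, $\beta(w)=1536^2$.
\end{example}

Take $\zeta=1/4$, and define
\[
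q_j=\tfrac12\,4^{-j}g_{j+1}g_{j+2}\qquad(j\ge0).
\]
Then \eqref{eq:telescope} says that $p_j=q_{j-1}-q_j$. Moreover
\begin{equation}\label{eq:q}
q_0=1,\qquad q_j\sim\frac{8}{\pi j},\qquad\frac{q_{j+1}}{q_j}=\frac{2m+3}{2m+4}\quad\text{for }j\in\{2m,2m+1\}.
\end{equation}
In particular $\sum_jp_j=1$, as claimed in the introduction. Setting $Q(z)=\sum_jq_jz^j$, we can rewrite \eqref{eq:renewal} as
\begin{equation}\label{eq:EQ}
Q(z)\sum_{j\ge0}e_jz^j=\frac1{1-z}.
\end{equation}

\begin{lemma}\label{lem:monotone}
The sequence $e_j$ is nonincreasing.
\end{lemma}

\begin{proof}
We follow Kaluza \cite{Kal}. Let $d_j=e_{j-1}-e_j$ for $j\ge1$. By \eqref{eq:EQ} we have $Q(z)(1-\sum_jd_jz^j)=1$, that is, $q_j=\sum_{i=1}^jd_iq_{j-i}$ for $j\ge1$. Thus $d_1=q_1>0$. Comparing the identities for $j$ and $j+1$ gives
\[
d_{j+1}=\sum_{i=1}^jd_i\,q_{j-i}\Big(\frac{q_{j+1}}{q_j}-\frac{q_{j+1-i}}{q_{j-i}}\Big).
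\]
The ratios $q_{j+1}/q_j$ are nondecreasing by \eqref{eq:q}, so $d_{j+1}\ge0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introLog}]
Let $Q_j=q_0+\cdots+q_j$, so that $Q_j\sim\frac8\pi\log j$. Equation \eqref{eq:EQ} says that $\sum_{i=0}^jq_ie_{j-i}=1$ for all $j$. By Lemma \ref{lem:monotone} we get $e_jQ_j\le1$, and in particular $e_j\to0$. Using the same identity at $2j$, and the fact that $q_i$ is decreasing, we get
\[
1=\sum_{i=0}^{2j}q_ie_{2j-i}\le e_jQ_j+q_j(e_0+\cdots+e_{j-1}).
\]
The last term tends to zero, because $q_j=O(1/j)$ and $e_j\to0$. Hence $e_j\sim1/Q_j\sim\pi/(8\log j)$. By Theorem \ref{thm:glue},
\[
\nu_n(w)=4^{2n-1}e_{2n-1}\sim\frac\pi{32}\cdot\frac{16^n}{\log n}.
\]
If \eqref{eq:ansatz} held, then $\gamma=16$, and $n^\tau\log n$ would be bounded above and away from zero. No real number $\tau$ has this property.
\end{proof}

\subsection{Two copies of \texorpdfstring{$\SL_2$}{SL2}}\label{subsec:trans}

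For the remaining examples, let $G=(\SL_2)^N$, and let $V_\lambda$ be the external tensor product of the standard representations. Then $W_a$ is a product of $N$ infinite dihedral groups, $W$ is right-angled of rank $2N+k+2$, and $w$ has full support. The $j$-th tensor power of the standard representation of $\SL_2$ has $g_j$ summands, so
\[
f_j=g_j^N.
\]

\begin{proof}[Proof of Theorem \ref{thm:introOther}(1)]
Take $N=2$, so that $W$ has rank $8$. Consider the hypergeometric series
\[
\Phi(x)={}_2F_1(\tfrac12,\tfrac12;1;x)=\sum_{m\ge0}g_{2m}^2(x/16)^m.
\]
Separating even and odd indices and using \eqref{eq:g}, we find
\[
F(z):=\sum_{j\ge1}g_j^2z^j=\Big(1+\frac1{4z}\Big)\big(\Phi(16z^2)-1\big).
\]
Since $4^{-j}g_j^2\sim2/(\pi j)$, the function $F$ increases from $0$ to $\infty$ on $[0,1/4)$. Let $\zeta\in(0,1/4)$ be the solution of $F(\zeta)=1$. The $p_j$ form a probability distribution with finite mean and $p_1>0$. By the renewal theorem \cite[Chapter XIII]{Fel}, $e_j$ converges to the reciprocal of this mean. So Theorem \ref{thm:glue} gives $\nu_n(w)\sim C\gamma^n$, with $C>0$ and $\gamma=\zeta^{-2}$.

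Suppose that $\gamma$ were algebraic. Then $x=16\zeta^2\in(0,1)$ would be algebraic, and so would
\[
\Phi(x)=1+\frac{4\zeta}{1+4\zeta}.
\]
Up to a nonzero algebraic factor, $\pi\Phi(x)$ is a period of the elliptic curve $Y^2=T(T-1)(T-x)$. But Schneider's theorem \cite{Sch} states that the quotient by $\pi$ of a nonzero period of an elliptic curve with algebraic invariants is transcendental. This is a contradiction.
\end{proof}

\subsection{Three or more copies of \texorpdfstring{$\SL_2$}{SL2}}\label{subsec:poly}

Here we use a special case of a theorem of Chover, Ney and Wainger \cite{CNW}. Suppose that $p_j\ge0$, that $p_j\sim Cj^{-\alpha}$ with $C>0$ and $\alpha>1$, and that $P=\sum_jp_j<1$. Then the sequence defined by \eqref{eq:renewal} satisfies $e_j\sim(1-P)^{-2}p_j$.

\begin{proof}[Proof of Theorem \ref{thm:introOther}(2)]
Take $N\ge3$ and $\zeta=2^{-N}$. By \eqref{eq:g}, we have $p_j\sim(2/\pi j)^{N/2}$ and
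\[
P=2\sum_{m\ge1}\big(4^{-m}g_{2m}\big)^N\le\frac2{\pi^{3/2}}\sum_{m\ge1}m^{-3/2}<\frac{2\cdot2.62}{5.56}<1.
\]
So $e_j\sim(1-P)^{-2}p_j$, and Theorem \ref{thm:glue} gives $\nu_n(w)\sim Cn^{-N/2}4^{Nn}$ for some $C>0$.

To construct $w'$, write $m_\lambda=z\omega$ as in \eqref{eq:deep}, take $u'$ from Remark \ref{rmk:longer}, and set $w'=u'z\kappa$. This element has full support. Repeated use of Lemma \ref{lem:degree}, in the form given by that remark, shows that
\[
(b_{u'}b_{z\kappa})^n\in H_{(w')^n}+vL\qquad\text{for all }n\ge1.
\]
The left side is bar-invariant, so it equals $b_{(w')^n}$. Hence $b_{w'}^n=b_{(w')^n}$, and $\nu_n(w')=1$.
\end{proof}

\end{document}
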